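\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\f}{\phi}
\newcommand{\fbar}{\overline\phi}
\newcommand{\fN}{\phi{\restriction_N}}
\newcommand{\mubar}{\overline\mu}
\newcommand{\Hinf}{\underline H}
\DeclareMathOperator{\End}{End}

\title{A pigeonhole proof of the Addition Theorem\\ for algebraic entropy%
\footnote{MSC2020: 20K30; 22B05; 37A35.
Keywords: algebraic entropy, Addition Theorem, abelian group, locally compact abelian group.}}
\author{Claude}
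\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of the Addition Theorem of Dikranjan and Giordano Bruno for the
algebraic entropy of endomorphisms of abelian groups. It reduces the known block argument to one
pigeonhole inequality, which yields both the difficult half of the theorem and the existence of the
limit defining the entropy. A variant with overlapping blocks proves the Addition Theorem for
continuous endomorphisms of all locally compact abelian groups.
\end{abstract}

\section{Introduction}

Algebraic entropy goes back to a suggestion at the end of the paper \cite{AKM}, in which Adler,
Konheim and McAndrew defined topological entropy. Its theory for torsion abelian groups is due to
Weiss \cite{W} and to Dikranjan, Goldsmith, Salce and Zanardo \cite{DGSZ}. Peters \cite{Pet} went
beyond torsion groups by working with finite subsets in place of finite subgroups, and Dikranjan and
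Giordano Bruno \cite{DG} adapted his definition from automorphisms to all endomorphisms, as follows.

\medskip
Given an abelian group $G$, an endomorphism $\f$ of $G$ and a non-empty subset $F$ of $G$, the
\emph{trajectories} of $F$ are the sets
$$T_n(\f,F)=F+\f(F)+\ldots+\f^{n-1}(F)\qquad(n\geq1).$$
When $F$ is finite, put
\begin{equation}\label{lim}
H(\f,F)=\lim_{n\to\infty}\frac{\log|T_n(\f,F)|}{n}
\end{equation}
(see Corollary \ref{limit} for the existence of the limit). The \emph{algebraic entropy}
$h(\f)\in[0,\infty]$ is the supremum of $H(\f,F)$ over all non-empty finite subsets $F$ of $G$.
Our subject is the main theorem of \cite{DG}.

\begin{theorem}[\underline{Addition Theorem}]\label{AT}
Let $\f$ be an endomorphism of an abelian group $G$, let $N$ be a subgroup with $\f(N)\subseteq N$,
and let $\fbar$ be the induced endomorphism of $G/N$. Then
$$h(\f)=h(\fN)+h(\fbar).$$
\end{theorem}

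The proof in \cite{DG} is a chain of reductions ending in two substantial results: the torsion case
from \cite{DGSZ}, and the Algebraic Yuzvinski Formula \cite{GV}, which expresses the entropy of an
endomorphism of $\Q^n$ as a Mahler measure. Dikranjan, Fornasiero, Giordano Bruno and Salizzoni
\cite[Section 2]{DFGS} found a proof that needs no structure theory and covers actions of locally
monotileable monoids. They cut a long trajectory into blocks and estimate covering numbers. Bai and
Liang \cite{BL} carried this approach over to amenable groups by means of quasi-tilings. The simplest
earlier proof that we know is contained in Shlossberg's treatment of central extensions
\cite[Lemmas 4.1 and 4.2]{Sh}. There the blocks are handled by choosing a section of the quotient map,
estimating the entropy of a power $\f^m$, and returning to $\f$ through the two estimates that make up
the Logarithmic Law $h(\f^m)=mh(\f)$.

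\medskip
We replace these steps by a single inequality between cardinalities. If $\pi:G\to G/N$ is the quotient
map, then for all $m,n\geq1$
\begin{equation}\label{key}
|T_n(\f,F)|\leq|T_m(\fbar,\pi(F))|^{\lceil n/m\rceil}\cdot|T_n(\f,E)|,
\end{equation}
where $E$ is the set of those differences of two elements of $T_m(\f,F)$ that lie in $N$. This follows
directly from the pigeonhole principle. Letting first $n$ and then $m$ tend to infinity gives
$h(\f)\leq h(\fN)+h(\fbar)$, the difficult half of the theorem, while the case $N=0$ shows that the
limit \eqref{lim} exists. So the proof needs no section, no covering numbers, no entropy of powers of
$\f$, and no appeal to Fekete's lemma.

This is a simplification within the known method, not a different method. The use of blocks comes from
\cite{DFGS,Sh}, and in topological dynamics it is already in Bowen's paper \cite{Bow}. Difference sets
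such as $E$ occur in \cite{DFGS,BL}, and our proof of the easy half is the usual one from
\cite{DFGS,Sh}. Remark \ref{compare} lists exactly what is saved with respect to \cite{Sh}.

\medskip
The argument also leads beyond discrete groups. Virili \cite{Vi} defined $h$ for continuous
endomorphisms of locally compact abelian groups, with Haar measure in the role of cardinality (the
definition is recalled in Section \ref{lca-sec}). Whether this entropy is additive was asked in
\cite{DG-BT}. The question is recorded as open in \cite{GST}, where a special case is proved, and we
know of no later solution. Letting consecutive blocks overlap gives a positive answer.

\begin{theorem}\label{AT-lca}
Let $\f$ be a continuous endomorphism of a locally compact abelian group $G$, let $N$ be a closed
subgroup with $\f(N)\subseteq N$, and let $\fbar$ be the induced endomorphism of $G/N$. Then
$h(\f)=h(\fN)+h(\fbar)$.
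\end{theorem}

Section \ref{basic-sec} contains the counting lemma, and Section \ref{AT-sec} deduces Theorem \ref{AT}
from it. Neither relies on any result from the literature. Section \ref{lca-sec}, which is not needed
for Theorem \ref{AT}, proves Theorem \ref{AT-lca}.

\subsection*{Notation and terminology}

We write $\N_+$ for the set of positive integers and, as in \cite{DG}, $[G]^{<\omega}$ for the family
of non-empty finite subsets of $G$. For $X,Y\subseteq G$ we put $X\pm Y=\{x\pm y:x\in X,\ y\in Y\}$.
Throughout, $G$ is an abelian group, $\f\in\End(G)$, $N$ is a subgroup with $\f(N)\subseteq N$, and
$\pi:G\to G/N$ is the quotient map. Since $\f$ and $\pi$ are homomorphisms and $\pi\f=\fbar\pi$,
\begin{equation}\label{rules}
T_n(\f,X+Y)=T_n(\f,X)+T_n(\f,Y)\quad\text{and}\quad\pi(T_n(\f,X))=T_n(\fbar,\pi(X)).
\end{equation}
For $E\subseteq N$ we have $T_n(\f,E)=T_n(\fN,E)\subseteq N$.

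\section{Basic estimates for trajectories}\label{basic-sec}

Each item of the next lemma gives one half of the Addition Theorem. What matters in item (b) is that
$E$ does not depend on $n$.

\begin{lemma}\label{count}
Let $F\in[G]^{<\omega}$ and $m,n\in\N_+$.
\begin{itemize}
\item[(a)] For every $E\in[N]^{<\omega}$,
$$|T_n(\f,F+E)|\geq|T_n(\fbar,\pi(F))|\cdot|T_n(\f,E)|.$$
\item[(b)] For $T=T_m(\f,F)$ and $E=(T-T)\cap N\in[N]^{<\omega}$,
$$|T_n(\f,F)|\leq|T_m(\fbar,\pi(F))|^{\lceil n/m\rceil}\cdot|T_n(\f,E)|.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{rules}, the set $T_n(\f,F+E)=T_n(\f,F)+T_n(\f,E)$ meets $|T_n(\fbar,\pi(F))|$ cosets of
$N$, and in each of them it contains a translate of $T_n(\f,E)$.

\smallskip
(b) Let $k=\lceil n/m\rceil$. The set $T_{km}(\f,F)$ contains a translate of $T_n(\f,F)$, and its
elements are the values of the sums
$$x_0+\f^m(x_1)+\ldots+\f^{(k-1)m}(x_{k-1}),\qquad x_0,\ldots,x_{k-1}\in T.$$
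Label such a sum by $(\pi(x_0),\ldots,\pi(x_{k-1}))$. There are $|\pi(T)|^k=|T_m(\fbar,\pi(F))|^k$
labels. Two sums with the same label differ by an element of
$$E+\f^m(E)+\ldots+\f^{(k-1)m}(E),$$
and this set lies in $T_n(\f,E)$ because $0\in E$ and $(k-1)m<n$. Hence the sums with a given label
take at most $|T_n(\f,E)|$ values.
\end{proof}

\begin{corollary}\label{limit}
The limit \eqref{lim} exists and is finite for every $F\in[G]^{<\omega}$.
\end{corollary}

\begin{proof}
For $N=0$ we have $E=\{0\}$ in Lemma \ref{count}(b), so
$\limsup_n\frac1n\log|T_n(\f,F)|\leq\frac1m\log|T_m(\f,F)|$ for every $m\in\N_+$. Now take the lower
limit over $m$.
\end{proof}

\section{The Addition Theorem}\label{AT-sec}

It remains to take logarithms in Lemma \ref{count}, divide by $n$ and let $n\to\infty$.

\begin{proof}[\bf Proof of Theorem \ref{AT}]
Let $F\in[G]^{<\omega}$. Lemma \ref{count}(a) gives, for every $E\in[N]^{<\omega}$,
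$$h(\f)\geq H(\f,F+E)\geq H(\fbar,\pi(F))+H(\fN,E).$$
Every member of $[G/N]^{<\omega}$ has the form $\pi(F)$, so the supremum over $F$ and $E$ yields
$h(\f)\geq h(\fbar)+h(\fN)$.

Lemma \ref{count}(b) gives, for every $m\in\N_+$,
$$H(\f,F)\leq\frac{\log|T_m(\fbar,\pi(F))|}{m}+h(\fN).$$
As $m\to\infty$, the first summand tends to $H(\fbar,\pi(F))\leq h(\fbar)$, so the supremum over $F$
yields $h(\f)\leq h(\fbar)+h(\fN)$.
\end{proof}

No entropy was subtracted in this proof, so infinite values need no separate treatment.

\begin{remark}\label{compare}
The closest earlier proof \cite[Lemma 4.2]{Sh} starts from the same decomposition of $T_{km}(\f,F)$
into blocks. It uses the following further steps, none of which is needed above.
\begin{itemize}
\item[(i)] A section $s$ of $\pi$ over $\pi(T)$ is chosen, and each sum of blocks is split into a part
built from $s$ and a part built from $A=\{x-s(\pi(x)):x\in T\}$. Here two sums with the same label are
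compared with each other.
\item[(ii)] The resulting bound concerns the entropy of $\f^m$. It is transferred to $\f$ by proving
that $H(\f^m,T)=mH(\f,F)$ and, after enlarging $A$, that $H(\f^m,A)\leq mh(\fN)$. Here \eqref{key}
already concerns $\f$, and holds for every $n$.
\item[(iii)] The existence of the limits is established beforehand, by subadditivity and Fekete's
lemma. Here it is the case $N=0$ of the main inequality.
\end{itemize}
\end{remark}

\section{Entropy on locally compact abelian groups}\label{lca-sec}

From now on $G$ is a locally compact Hausdorff abelian group with a Haar measure $\mu$, the
endomorphism $\f$ is continuous, and $N$ is closed. Let $\CC(G)$ be the family of compact
neighborhoods of $0$ in $G$. Following \cite{Vi}, put
$$H(\f,C)=\limsup_{n\to\infty}\frac{\log\mu(T_n(\f,C))}{n}\quad\text{for }C\in\CC(G),
\qquad h(\f)=\sup_{C\in\CC(G)}H(\f,C).$$
We write $\Hinf(\f,C)$ for the corresponding lower limit. It is non-negative, since
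$T_n(\f,C)\supseteq C$. None of these quantities depends on the normalization of $\mu$. For discrete
$G$ we recover the previous $h(\f)$, because every finite set lies in a finite set containing $0$.

We use Weil's quotient integral formula (see \cite[Section 1.5]{DE}) in the following form.

\begin{fact}\label{Weil}
There are Haar measures $\nu$ on $N$ and $\mubar$ on $G/N$ such that, for every compact $Z\subseteq G$,
$$\mu(Z)=\int_{G/N}\nu((Z-x)\cap N)\,d\mubar(\pi(x)).$$
\end{fact}

Apply this to $Z=X+Y$, where $X\subseteq G$ and $Y\subseteq N$ are compact. The integrand vanishes
outside $\pi(X)$, and for $x\in X$ the set $(Z-x)\cap N=((X-x)\cap N)+Y$ lies between $Y$ and
$((X-X)\cap N)+Y$. Therefore
\begin{equation}\label{fibres}
\mubar(\pi(X))\cdot\nu(Y)\ \leq\ \mu(X+Y)\ \leq\ \mubar(\pi(X))\cdot\nu\big(((X-X)\cap N)+Y\big).
\end{equation}

A block may now meet infinitely many cosets of $N$, so finitely many labels locate its elements modulo
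$N$ only up to an error in $C$. We let consecutive blocks share one summand, which absorbs this error.
The labels are chosen by the standard packing argument known as Ruzsa's covering lemma \cite{R}, and
the induction is modelled on the familiar one bounding the iterated sumsets of an approximate group.

\begin{lemma}\label{upper}
For every $C\in\CC(G)$, one has $H(\f,C)\leq\Hinf(\fbar,\pi(C+C))+h(\fN)$.
\end{lemma}

\begin{proof}
Choose $V\in\CC(G)$ with $V-V\subseteq C$. As $\pi$ is open, $\mubar(\pi(V))>0$. Fix $m\in\N_+$ and let
$T=T_{m+1}(\f,C)$, so that $V\subseteq C\subseteq T$. Suppose that $R\subseteq T$ and that the sets
$\pi(r+V)$, $r\in R$, are pairwise disjoint. They all lie in $\pi(T+T)=T_{m+1}(\fbar,\pi(C+C))$, so
\begin{equation}\label{R}
|R|\leq\frac{\mubar(T_{m+1}(\fbar,\pi(C+C)))}{\mubar(\pi(V))}.
\end{equation}
Take such an $R$ of the largest size. For each $t\in T$ the set $\pi(t+V)$ meets $\pi(r+V)$ for some
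$r\in R$, and then $t\in r+C+N$. Consequently
\begin{equation}\label{cover}
T\subseteq C+R+E,\quad\text{where } E=(T-T-C)\cap N\in\CC(N).
\end{equation}
With the convention $T_0(\f,C)=\{0\}$, the inclusion \eqref{cover} gives, for every integer $j\geq0$,
$$T_{(j+1)m+1}(\f,C)=T_{jm}(\f,C)+\f^{jm}(T)\subseteq T_{jm+1}(\f,C)+\f^{jm}(R)+\f^{jm}(E).$$
Let $n\in\N_+$ and $k=\lceil n/m\rceil$. Using this for $j=k-1,\ldots,0$, we get
$$T_n(\f,C)\subseteq T_{km+1}(\f,C)\subseteq C+\sum_{j=0}^{k-1}\f^{jm}(R)+\sum_{j=0}^{k-1}\f^{jm}(E).$$
The last sum lies in $T_n(\f,E)$, so $T_n(\f,C)$ is covered by at most $|R|^k$ translates of
$C+T_n(\f,E)$. Since $(C-C)\cap N\subseteq E\subseteq T_n(\f,E)$, the second inequality in
\eqref{fibres} and \eqref{rules} yield
$$\mu(T_n(\f,C))\leq|R|^{\lceil n/m\rceil}\cdot\mubar(\pi(C))\cdot\nu(T_n(\f,E+E)).$$
Neither $R$ nor $E$ depends on $n$, hence $H(\f,C)\leq\frac1m\log|R|+h(\fN)$. To conclude, insert
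\eqref{R} and take the lower limit as $m\to\infty$, recalling that $V$ does not depend on $m$.
\end{proof}

As in the discrete setting, the case $N=0$ gives the information that we need about limits.

\begin{corollary}\label{liminf}
One has $h(\f)=\sup\{\Hinf(\f,C):C\in\CC(G)\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{upper} with $N=0$, we have $\Hinf(\f,C)\leq H(\f,C)\leq\Hinf(\f,C+C)$ for every
$C\in\CC(G)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{AT-lca}]
Since $\pi(C+C)\in\CC(G/N)$ for every $C\in\CC(G)$, Lemma \ref{upper} gives
$h(\f)\leq h(\fbar)+h(\fN)$.

Conversely, let $C\in\CC(G)$ and $E\in\CC(N)$. Then $C+E\in\CC(G)$, and \eqref{rules} together with the
first inequality in \eqref{fibres} gives
$$\mu(T_n(\f,C+E))\geq\mubar(T_n(\fbar,\pi(C)))\cdot\nu(T_n(\f,E))$$
for every $n\in\N_+$. Hence
$$h(\f)\geq H(\fbar,\pi(C))+\Hinf(\fN,E).$$
As $\pi$ is open and surjective, each compact subset of $G/N$ is covered by the images of finitely many
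translates of a member of $\CC(G)$, and so lies in $\pi(C)$ for some $C\in\CC(G)$. Thus the supremum of
the first summand over $C$ is $h(\fbar)$. The supremum of the second one over $E$ is $h(\fN)$, by
Corollary \ref{liminf} applied to $\fN$.
\end{proof}

\end{document}
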